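\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Cov}{\mathrm{Cover}}

\begin{document}

\title{The Width of Random 1324-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph of a uniformly random permutation of $1,\ldots,N$ avoiding a fixed increasing pattern lies in a band of width of order $\sqrt N$ and has a Brownian scaling limit. We prove that this fails for the pattern $1324$. For infinitely many $N$, with probability at least $1-e^{-\sqrt N}$, the two boundary curves of a random $1324$-avoiding permutation are at least a constant times $\sqrt{N\log\log N}$ apart at all but a small fraction of positions. The same holds for all large $N$ if the counting sequence has a stretched exponential correction of any exponent, as in the conjecture of Conway and Guttmann. The main step is a lower bound on the entropy lost by confining these permutations to a band. It also shows that any upper bound $N^{\xi}$ on the width, with $\xi<1$, forces a stretched exponential correction.
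\end{abstract}

\section{Introduction}

A permutation $\sigma=\sigma_1\ldots\sigma_N$ of $1,\ldots,N$ \emph{avoids} a pattern $\tau$ if none of its subsequences is ordered like $\tau$. We write $S_N(\tau)$ for the set of such permutations, and we identify $\sigma$ with its graph $\{(i,\sigma_i):1\le i\le N\}$. What does this graph look like when $\sigma$ is drawn uniformly from $S_N(\tau)$?

For patterns of length three, Madras and Pehlivan \cite{MP} and Miner and Pak \cite{MinerPak} computed the probability of seeing a point at a given location. Hoffman, Rizzolo and Slivken \cite{HRS1} showed that the bulk of the graph, viewed at distance $\sqrt N$ from a diagonal of the square, converges to a Brownian excursion. For longer monotone patterns the scale is again $\sqrt N$, and the limit is a system of non-colliding Brownian paths \cite{HRS2}.

Much less is known about $1324$, which together with its reverse $4231$ is the only pattern of length four whose avoiders have not been enumerated. In simulations going back to Madras and Liu \cite{ML}, the graph resembles a canoe, with two long curves joined by sparse crosspieces; see also \cite{MT}. Atapour and Madras \cite{AM} proved that two corners of the square are empty with exponentially high probability, and Madras and Y{\i}ld{\i}r{\i}m \cite{MY} studied the boundary of the empty region. These results leave open the possibility that the canoe is just another Brownian fluctuation of size $\sqrt N$.

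That possibility seems to fit the enumerative data. Let $a_N=|S_N(1324)|$. The limit $\mu=\lim a_N^{1/N}$ is finite \cite{MarcusTardos}, and $a_N\le\mu^N$ because the sequence is supermultiplicative \cite{Arratia}. Conway and Guttmann \cite{CG} conjectured that
\begin{equation}\label{eq:CG}
a_N\sim B\,\mu^N\mu_1^{\sqrt N}N^{g}\qquad\text{with }0<\mu_1<1,
\end{equation}
and further numerical evidence appears in \cite{CGZ}. If reaching width $w$ cost an amount of entropy of order $w$, and maintaining that width cost an amount of order $N/w$, then both the optimal width and the total cost would be of order $\sqrt N$.

In this paper we prove that the width is not of order $\sqrt N$. We show that maintaining width $w$ costs at least a constant times $(N/w)\log\log w$. For comparison, confining a simple random walk to an interval of length $w$ for $N$ steps costs only order $N/w^2$. We know of no earlier result on the order of the width.

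The proof uses staircase decompositions, which were introduced for this pattern by Bevan, Brignall, Elvey Price and Pantone \cite{BBEP}. The closest earlier arguments are those of B\'ona \cite{Bona} and of Kleiner and Mansour \cite{KM}. They glue staircases cell by cell and recover the pieces, and conclude that a family which can be glued freely has total weight at most one at the critical point. Our Lemma \ref{lem:concat} is a variant of their recovery procedure, and Proposition \ref{prop:marked} strengthens their inequality by a factor exponential in the number of certain gaps. Independent geometric gap counts also appear, for another purpose, in \cite{KM}. The general plan of opening a closed object and exploiting the freedom gained is familiar from self-avoiding walks and polygons \cite{HW,Madras}, and the last step is an approximate superadditivity argument in the style of \cite{Hammersley}.

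Section \ref{sec:results} states the results. Section \ref{sec:terms} describes staircases as sequences of plane forests. Section \ref{sec:marked} proves the strengthened gluing inequality. Section \ref{sec:open} uses it to show that each wide part of a staircase has a large cost. Section \ref{sec:proofs} returns to permutations and completes the proofs.

\section{Main Results}\label{sec:results}

\begin{notation}
Let $P_N$ be the uniform distribution on $S_N(1324)$, and let
\[
D(N)=\log\left(\mu^N/a_N\right).
\]
Then $D(N)\ge0$ and $D(N)=o(N)$. We write $f(N)\asymp g(N)$ if the ratio of the two sides lies between two positive constants for all large $N$. Conjecture (\ref{eq:CG}) implies that $D(N)\asymp\sqrt N$.
\end{notation}

\begin{defi}
For a permutation $\sigma$ of length $N$ and $1\le t<N$, the \emph{width at position $t$} is
\[
W_t(\sigma)=\max_{j>t}\sigma_j-\min_{i\le t}\sigma_i+1 .
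\]
We set $W_N(\sigma)=0$. A position $t$ is \emph{$w$-narrow} if $W_t(\sigma)\le w$.
\end{defi}

Thus $W_t$ measures the vertical distance between the two boundary curves of the graph, which are traced by the left-to-right minima and by the right-to-left maxima. Equivalently, $W_t$ is the number of entries that belong to some \emph{increasing pair across $t$}, that is, a pair $\sigma_i<\sigma_j$ with $i\le t<j$.

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,1)$.

\smallskip\noindent
(a) There is a $\delta>0$ such that
\begin{equation}\label{eq:main}
P_N\left(W_t>\delta\sqrt{N\log\log N}\text{ for more than }(1-\epsilon)N\text{ positions }t\right)\;\ge\;1-e^{-\sqrt N}
\end{equation}
for infinitely many $N$.

\smallskip\noindent
(b) If $D(N)\asymp N^{\theta}$ for some $\theta\in(0,1)$, then there is a $\delta>0$ such that (\ref{eq:main}) holds for all large $N$.
\end{thm}

Part (a) uses no hypothesis on $a_N$, and it has the following immediate consequence.

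\begin{cor}
The laws of $N^{-3/2}\sum_{t=1}^N W_t$ under $P_N$ are not tight. Hence the random functions $u\mapsto N^{-1/2}W_{\lceil uN\rceil}$ on $(0,1]$ do not converge in distribution, even in $L^1$.
\end{cor}

Theorem \ref{thm:main} is derived from the next estimate, which holds for every $N$.

\begin{thm}\label{thm:cost}
There are positive constants $c$, $C$ and $w_0$ such that, for all $N\ge1$ and all real $w\ge w_0$ and $m>0$,
\[
\left|\{\sigma\in S_N(1324):\text{at least $m$ positions are $w$-narrow}\}\right|\;\le\;C\mu^N\exp\left(-c\,m\,\frac{\log\log w}{w}\right).
\]
\end{thm}

Taking $m=N$, we see that the $1324$-avoiding permutations of width at most $w$ everywhere have growth rate at most $\mu\exp(-c\,w^{-1}\log\log w)$. The theorem also ties the shape of a random permutation to the asymptotics of $a_N$.

\begin{cor}\label{cor:exponents}
Suppose that there are $\xi\in(0,1)$ and $B>0$ such that $P_N(\max_tW_t\le BN^{\xi})\ge1/2$ for all large $N$. Then $\xi>1/2$, and there are $c_1,c_2>0$ such that, for all large $N$,
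\[
\mu^N\exp\left(-c_1N^{\xi}\right)\;\le\;a_N\;\le\;\mu^N\exp\left(-c_2N^{1-\xi}\log\log N\right).
\]
\end{cor}

\begin{rem}
These results fall short of determining the shape. We prove no upper bound on the width, so we establish neither convergence to the antidiagonal nor the hypothesis of Corollary \ref{cor:exponents}. We do not decide conjecture (\ref{eq:CG}), and we do not claim that the factor $\log\log$ is optimal.
\end{rem}

\section{Terminology and Useful Results}\label{sec:terms}

From now on,
\[
x=\mu^{-1}\qquad\text{and}\qquad y=\mu^{-1/2}.
\]
Since $S_N(132)\subseteq S_N(1324)$, we have $\mu\ge4$ and $y\le1/2$.

\subsection{Forests and Staircases}

A \emph{plane forest} is a finite, possibly empty, sequence of rooted plane trees. Its \emph{preorder} lists the trees from left to right, placing each vertex before the subtrees of its children. Its \emph{postorder} places each vertex after those subtrees. A vertex does not count as its own ancestor or descendant. A vertex $u$ is an ancestor of $v$ exactly when $u$ precedes $v$ in preorder and follows $v$ in postorder, so the two orders determine the forest. To delete vertices from a forest is to delete them from both orders.

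\begin{defi}\label{def:staircase}
A \emph{$k$-staircase} $A$ consists of plane forests $F_1,\ldots,F_k$ and words $R_0,\ldots,R_k$, called \emph{readings}, with the following properties. We put $F_0=F_{k+1}=\emptyset$.
\begin{itemize}
\item[(a)] The word $R_i$ is a shuffle of the vertices of $F_i$ in preorder with the vertices of $F_{i+1}$ in postorder.
\item[(b)] No $R_i$ has a subsequence
\begin{equation}\label{eq:forbidden}
g',\ f,\ g,\ f'
\end{equation}
in which $f$ is an ancestor of $f'$ in $F_i$ and $g$ is an ancestor of $g'$ in $F_{i+1}$.
\end{itemize}
Vertices are unlabelled, and $|A|$ denotes their total number.
\end{defi}

Deleting vertices from a staircase leaves a staircase. The definition also has a \emph{reversal symmetry}: reverse the order of the forests, mirror each forest, and read each word backwards.

Every vertex occurs in one reading of odd index and in one of even index. We obtain a permutation $\sigma(A)$ by arranging the vertices from left to right in the order $R_1R_3R_5\cdots$, and from top to bottom in the order $R_0R_2R_4\cdots$. The next lemma restates an observation of \cite{BBEP}.

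\begin{lem}\label{lem:count}
The permutation $\sigma(A)$ avoids $1324$. There are at most $(n+1)^k\mu^n$ $k$-staircases with $n$ vertices.
\end{lem}

\begin{proof}
Two vertices of the same forest form an increasing pair exactly when one is an ancestor of the other. The ancestor is the lower point if the index of the forest is odd, and the upper point if it is even. The ancestors of a vertex form a chain, so forests of odd index avoid $213$ and forests of even index avoid $132$. If $j\ge i+2$, then $F_j$ lies below and to the right of $F_i$.

Consider a copy of $1324$, and name its points by their ranks. The points $1$ and $4$ form an increasing pair, so they occur in a common reading $R_i$. The other two points lie between them in both coordinates, so they also occur in $R_i$.

If $i$ is odd, then $F_{i+1}$ is below $F_i$. The lower forest cannot contain $1,3,2$, and the upper forest cannot contain $3,2,4$. Hence $1,2\in F_{i+1}$ and $3,4\in F_i$, and the subsequence $1,3,2,4$ has the form (\ref{eq:forbidden}). If $i$ is even, then $F_{i+1}$ is to the right of $F_i$. In the same way $1,3\in F_i$ and $2,4\in F_{i+1}$, and the subsequence $4,3,2,1$ of $R_i$ has the form (\ref{eq:forbidden}). Both cases are impossible.

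Finally, $\sigma(A)$ and the sizes of the forests determine $A$. Indeed, $F_1$ consists of the highest points, $F_2$ of the leftmost remaining points, and so on.
\end{proof}

The \emph{concatenation} $AA'$ of two $k$-staircases is formed by concatenating corresponding forests and corresponding readings. It is a staircase. Indeed, in a subsequence (\ref{eq:forbidden}) each of the two related pairs would lie in a single factor, and since the pairs alternate it would be the same factor.

\begin{defi}
A $k$-staircase is \emph{anchored} if each nonempty reading $R_i$ with $1\le i\le k$ ends with a vertex of $F_i$.
\end{defi}

\begin{lem}\label{lem:concat}
If $A$ is anchored, then $AA'$ and the size of the first forest of $A$ determine $A$ and $A'$.
\end{lem}

\begin{proof}
Suppose we know that the $i$th forest of $A$ has $n_i$ vertices. If $n_i=0$, then the $i$th reading of $A$ is empty. Otherwise it ends at the $n_i$th letter from $F_i$ in the $i$th reading of $AA'$. In both cases we learn $n_{i+1}$, and the lemma follows by induction.
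\end{proof}

\subsection{The Layers of a Permutation}\label{sec:layers}

A permutation is \emph{skew indecomposable} if it has no proper nonempty prefix whose entries all exceed the remaining entries. Cutting after all such prefixes splits any permutation into its \emph{components}. A permutation avoids $1324$ if and only if its components do.

Let $\sigma$ be a nonempty skew indecomposable permutation avoiding $1324$. Let $C_1$ consist of its highest point. Having removed $C_1,\ldots,C_i$, define a point $e_i$ and the next \emph{layer} $C_{i+1}$ as follows.
\begin{itemize}
\item If $i$ is odd, $e_i$ is the rightmost point of $C_i$, and $C_{i+1}$ is the set of remaining points to the left of $e_i$.
\item If $i$ is even, $e_i$ is the lowest point of $C_i$, and $C_{i+1}$ is the set of remaining points above $e_i$.
\end{itemize}
An odd layer lies above all points that remain after it, and an even layer lies to their left. So the points remaining after $C_{i+1}$ are below and to the right of $C_1\cup\cdots\cup C_i$. By indecomposability, the layers are nonempty until $\sigma$ is exhausted. Let $K(\sigma)$ be the number of nonempty layers.

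\begin{lem}\label{lem:layers}
The layers are the forests of an anchored $K(\sigma)$-staircase $A$ with $\sigma(A)=\sigma$ and $|F_1|=1$.
\end{lem}

\begin{proof}
An even layer $C_i$ lies below and to the left of $e_{i-1}$, so it avoids $132$. An odd layer $C_i$ with $i\ge3$ lies above and to the right of $e_{i-1}$, so it avoids $213$.

In a set of points avoiding $213$, call $u$ an ancestor of $v$ if $u$ is below and to the left of $v$. The ancestors of a point then form a chain, and its descendants immediately follow it in horizontal order. This gives a plane forest whose preorder runs from left to right and whose postorder runs from top to bottom. Sets avoiding $132$ are treated by reflection in the antidiagonal.

Read $C_i\cup C_{i+1}$ from left to right for odd $i$, and from top to bottom for even $i$. A subsequence (\ref{eq:forbidden}) would be a copy of $1324$, so these readings define a staircase. The relative positions of the layers give $\sigma(A)=\sigma$, and $R_i$ ends with $e_i$ for $1\le i\le K(\sigma)$.
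\end{proof}

For an arbitrary $1324$-avoiding permutation $\sigma$, let $K(\sigma)$ be the total number of layers in its components. Define a $(K(\sigma)+2)$-staircase $A(\sigma)$ by listing an empty forest, then the forests of the successive components, and then another empty forest. Readings within a component are unchanged. A reading between two components lists the whole earlier forest and then the whole later one. The first forest of each component is recognized by the fact that one of its vertices ends the preceding reading. Hence $\sigma\mapsto A(\sigma)$ is injective.

A \emph{column} of $\sigma$ is the set of positions of $C_i\cup C_{i+1}$, for a nonempty odd layer $C_i$ of some component. The columns are intervals that partition $\{1,\ldots,N\}$, and there are at most $K(\sigma)$ of them. The points of each column lie in one reading of $A(\sigma)$, with different columns corresponding to different readings.

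\begin{lem}\label{lem:column}
For $w\ge2$, each column contains at most $3w$ positions that are $w$-narrow.
\end{lem}

\begin{proof}
The last position in the column of $C_i\cup C_{i+1}$ is that of $e_i$. Let $t<t'$ be two other $w$-narrow positions in this column, and consider the points with positions in $(t,t']$. Those in $C_{i+1}$ form increasing pairs with $e_i$ across $t'$, so there are at most $w$ of them. None is in $C_i$ if $i=1$. If $i\ge3$, those in $C_i$ form increasing pairs with $e_{i-1}$ across $t$, so again there are at most $w$. Thus $t'-t\le2w$, and the column has at most $2w+2$ narrow positions.
\end{proof}

\subsection{Gaps}

A word of length $n$ has $n+1$ \emph{gaps}, namely the places between its letters and its two ends.

\begin{defi}
Let $s$ be a gap of $R_i$. A vertex of $F_i\cup F_{i+1}$ \emph{covers} $s$ if it has a descendant on the opposite side of $s$. Let $\Cov(s)$ be the set of vertices that cover $s$. The gap is \emph{free} if $\Cov(s)=\emptyset$. Let $v(s)$ be the number of gaps $t$ of $R_i$ with $\Cov(t)\subseteq\Cov(s)$.
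\end{defi}

The vertices of $F_i$ that cover $s$ are the ancestors of the first letter from $F_i$ after $s$. The vertices of $F_{i+1}$ that cover $s$ are the ancestors of the last letter from $F_{i+1}$ before $s$. A gap is free exactly when no tree has letters on both sides of it. In particular, both ends of a reading are free.

\begin{lem}\label{lem:few}
For every integer $h\ge1$, a reading has at most $\kappa(h):=h(2h+1)^{2h}$ gaps $s$ with $v(s)\le h$.
\end{lem}

\begin{proof}
Let $s$ be a gap of $R_i$, and let $T$ be a proper subset of $\Cov(s)$. We claim that some letter of $\Cov(s)\setminus T$ is adjacent to a gap $t$ with $\Cov(t)\subseteq T$.

Let $f\in F_i$ and $g\in F_{i+1}$ be the members of $\Cov(s)\setminus T$ closest to the roots. At least one of them exists. Suppose that $f$ exists and that the gap just before $f$ is covered by a vertex $g_1\notin T$. All ancestors of $f$ are in $T$, so $g_1\in F_{i+1}$. Thus $g_1$ follows $f$ and has a descendant before $f$. Since (\ref{eq:forbidden}) is forbidden, $g_1$ follows every descendant of $f$, and so it covers $s$. Therefore $g$ exists and is $g_1$ or an ancestor of $g_1$. In particular, $g$ has a descendant before $f$.

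By symmetry, if $g$ exists and the gap just after $g$ is covered by a vertex outside $T$, then $f$ exists and has a descendant after $g$. As $f$ precedes $g$, these two conclusions together would give (\ref{eq:forbidden}). This proves the claim.

Now suppose $v(s)\le h$. By the claim, we can build $\Cov(s)$ from the empty set by repeatedly adding a letter adjacent to a gap whose cover lies in the current set. All gaps available at any step are among the at most $h$ gaps counted by $v(s)$. So there are at most $2h$ steps, each with at most $2h$ choices. This leaves at most $(2h+1)^{2h}$ possibilities for $\Cov(s)$, and each is the cover of at most $h$ gaps.
\end{proof}

\section{An Inequality for Anchored Staircases}\label{sec:marked}

Let $\phi(A)$ be the total number of free gaps in the readings of $A$, not counting the initial gap of any reading.

\begin{prop}\label{prop:marked}
Let $\mathcal A$ be a finite set of anchored $k$-staircases whose first forests all have the same size. Then
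\[
\sum_{A\in\mathcal A}x^{|A|}(1-y)^{-\phi(A)}\;\le\;1 .
\]
\end{prop}

\begin{proof}
A \emph{marking} of $A$ puts a nonnegative number of marks in each gap counted by $\phi(A)$. Give a staircase $A$ with $\ell$ marks the weight $x^{|A|}y^{\ell}$. The sum in the statement is the total weight of all markings of members of $\mathcal A$. Suppose that it exceeds $1$. We shall join marks in pairs to make new vertices, which preserves weight because $y^2=x$, and so produce too many staircases.

Choose a finite set of these marked staircases with total weight $Z>1$. Think of each mark as attached to the letter before it, so that markings can be concatenated. By Lemma \ref{lem:concat}, the $n$-fold concatenations are distinct, and their total weight is $Z^n$. The list of their forest sizes and of the numbers of marks in their readings takes only polynomially many values as $n\to\infty$. Taking $n$ large, we obtain a set $\mathcal B$ of marked $k$-staircases that have the same forest sizes, with sum $b$ say, and the same number $\ell_i$ of marks in each reading $R_i$, such that
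\begin{equation}\label{eq:toomany}
|\mathcal B|\,x^by^{\ell}>1,\qquad\text{where }\ell=\ell_0+\cdots+\ell_k .
\end{equation}

Let $m>k$, and choose $G_1,\ldots,G_m,Q_1,\ldots,Q_m\in\mathcal B$. Make each $G_p$ into a $(k+1)$-staircase by putting an empty forest at its beginning, and each $Q_q$ by putting an empty forest at its end. The $\ell_i$ marks now lie in reading $i+1$ of $G_p$ and in reading $i$ of $Q_q$. Form the concatenation
\[
G_m\cdots G_2\,G_1\,Q_1\,Q_2\cdots Q_m .
\]
For $0\le i\le k$ and $1\le p\le m-i$, add $\ell_i$ new vertices to its forest $F_{i+1}$. In $R_{i+1}$ they take the places of the marks of $G_p$. In $R_i$ they take the places of the marks of $Q_{p+i}$, in the opposite order. Discard the unused marks.

Since the marks lie in free gaps, the new letters are inserted between whole trees, both in the preorder and in the postorder of $F_{i+1}$. The two enlarged orders therefore describe a plane forest. In it the new vertices form a chain, and no old vertex is an ancestor of a new one. The old descendants of a vertex made from $G_p$ and $Q_{p+i}$ lie in the factors $G_p,\ldots,G_1,Q_1,\ldots,Q_{p+i}$.

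We check that no reading $R_j$ contains a subsequence $g',f,g,f'$ as in (\ref{eq:forbidden}). If $f$ and $g$ are both old, then so are $f'$ and $g'$, which is impossible. If just one of $f$ and $g$ is new, then it was inserted in a gap covered by the other, whereas that gap was free. Suppose that both are new. Say that $f\in F_j$ was made from $G_p$ and $Q_{p+j-1}$, and that $g\in F_{j+1}$ was made from $G_{p'}$ and $Q_{p'+j}$. In $R_j$, all new letters from $F_j$ precede all new letters from $F_{j+1}$, so $g'$ and $f'$ are old. Since $g'$ precedes $f$, which lies in $G_p$, we have $p'\ge p$. Since $f'$ follows $g$, which lies in $Q_{p'+j}$, we have $p+j-1\ge p'+j$. These inequalities are contradictory. We have therefore built a $(k+1)$-staircase.

Now fix $G_p$ for $p>m-k$ and $Q_q$ for $q\le k$. All marks of the other $2(m-k)$ factors are used. The length of the part of each reading that comes from each factor, including the new letters, does not depend on our choices. The new vertices are those that occur in a $G$-part of one reading and in a $Q$-part of the other. Hence the resulting staircase determines these $2(m-k)$ marked factors. Its size is independent of the choices and is at most $m(2b+\ell)$. Lemma \ref{lem:count} gives
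\[
|\mathcal B|^{2(m-k)}\;\le\;\bigl(m(2b+\ell)+1\bigr)^{k+1}\mu^{m(2b+\ell)} .
\]
Letting $m\to\infty$ yields $|\mathcal B|\le\mu^{b+\ell/2}$, contrary to (\ref{eq:toomany}).
\end{proof}

The first consequence is that every layer has a fixed positive cost.

\begin{cor}\label{cor:layers}
For all $N$ and all real $K_0\ge0$, at most $y^{-1}\mu^N(1-y)^{K_0}$ permutations $\sigma\in S_N(1324)$ satisfy $K(\sigma)\ge K_0$.
\end{cor}

\begin{proof}
The staircase in Lemma \ref{lem:layers} has $K(\sigma)+1$ nonempty readings, and each ends in a free gap. Apply Proposition \ref{prop:marked} to finite sets of these staircases, padded at the end with empty forests. It shows that the sum of $x^{|\sigma|}(1-y)^{-K(\sigma)}$ over nonempty skew indecomposable $1324$-avoiding permutations is at most $1-y$. Decomposing into components, the same sum over all $1324$-avoiding permutations is at most $\sum_{j\ge0}(1-y)^j=1/y$. The bound follows.
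\end{proof}

\section{Opening a Staircase}\label{sec:open}

This section shows that the cost of a reading grows without bound with its length. For an integer $h\ge1$, put
\[
H=H(h)=16^h\,h\,\kappa(h+3)\qquad\text{and}\qquad M=M(h)=2h^4H .
\]
Both $\log H$ and $\log M$ are $O(h\log h)$.

\begin{prop}\label{prop:wide}
The following holds for all sufficiently large $h$ and all $k$ and $r$. Let $\mathcal A$ be a finite set of $k$-staircases, each of which has $F_1=F_k=\emptyset$ and has at least $r$ readings of length at least $M(h)$. Then
\[
\sum_{A\in\mathcal A}x^{|A|}\;\le\;2\,(2\mu^2)^k\,h^{-r/40}.
\]
\end{prop}

To prove it, we draw a path through the staircase and replace each vertex that straddles the path by two marks. The marks obtained in this way are balanced between the two sides of the path. Most markings counted in Proposition \ref{prop:marked} are not balanced, and this gives the saving.

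\subsection{Seams}

\begin{lem}\label{lem:seam}
Let $s$ be a gap of the reading $R_j$ of a $k$-staircase. There are gaps $s_i$ of $R_i$ for $0\le i\le k$, with $s_j=s$, and partitions $F_i=L_i\cup V_i\cup U_i$ for $1\le i\le k$, with the following properties. We put $V_0=V_{k+1}=\emptyset$.
\begin{itemize}
\item[(a)] The letters from $F_i$ before $s_{i-1}$ form $L_i$, and those after $s_i$ form $U_i$. The set $V_i$ is empty or is the set of ancestors of some vertex.
\item[(b)] $\Cov(s_i)\subseteq V_i\cup V_{i+1}$. Moreover, $\Cov(s_i)$ contains $V_{i+1}$ if $i\ge j$, and contains $V_i$ if $i\le j$.
\item[(c)] If a gap $t$ of $R_i$ is adjacent to a letter of $V_i\cup V_{i+1}$, then $\Cov(t)\subseteq V_i\cup V_{i+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $i>j$, and suppose that $s_{i-1}$ has been defined. Let $L_i$ be the set of letters from $F_i$ before $s_{i-1}$. If $L_i$ is empty, let $V_i=\emptyset$ and let $s_i$ be the initial gap of $R_i$. Otherwise let $u$ be the last vertex of $L_i$ in postorder, and let $V_i$ be the set of ancestors of $u$. Then $L_i\cup V_i$ is an initial segment of the preorder. It ends at the last vertex $\lambda_i$, in preorder, of the subtree rooted at $u$. Let $s_i$ be the gap of $R_i$ immediately after $\lambda_i$. In both cases let $U_i$ be the rest of $F_i$.

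For $i\le j$, use the reversal symmetry to define the partition of $F_i$ and the gap $s_{i-1}$ from $s_i$. Property (a) and the second sentence of (b) hold by construction.

An initial segment of a postorder and a final segment of a preorder are closed under taking descendants. So no vertex of $L_i$ or of $U_{i+1}$ covers $s_i$. Vertices of $U_i$ and of $L_{i+1}$ lie on the wrong side to cover it. This proves (b).

For (c), by symmetry it suffices to consider a gap $t$ adjacent to some $f\in V_i$. A vertex of $F_i$ that covers $t$ is $f$ or an ancestor of $f$, so it belongs to $V_i$. Suppose that $t$ is covered by some $g\in F_{i+1}\setminus V_{i+1}$. Then $R_i$ contains $g',f,g$ in this order, where $g'$ is a descendant of $g$. The letter $f$ precedes $s_i$, and $g$ does not cover $s_i$, so $g$ precedes $s_i$ as well. If $i\le j$, then $f$ has a descendant after $s_i$. If $i>j$, then $\lambda_i$ is a descendant of $f$ and is the last letter before $s_i$. In both cases a descendant of $f$ follows $g$. This produces (\ref{eq:forbidden}), a contradiction.
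\end{proof}

We call the sequence constructed in this proof the \emph{seam through $s$}. Its \emph{depth} $d_i$ at $R_i$ is the number of gaps of $R_i$ whose cover is contained in $V_i\cup V_{i+1}$. By (b) and (c),
\begin{equation}\label{eq:depth}
d_i\ge v(s_i)\qquad\text{and}\qquad d_i\ge|V_i|+|V_{i+1}| .
\end{equation}

Fix $h$, and assume that $F_1=F_k=\emptyset$, so that $d_0=d_k=1$. If $v(s)>h$, then $d_j>h$. Let $a<j<b$ be the indices nearest to $j$ with $d_a\le h$ and $d_b\le h$. We call $(s_a,\ldots,s_b)$ a \emph{segment} with \emph{span} $I=\{a,\ldots,b\}$. The readings $R_i$ with $a<i<b$ are its \emph{interior} readings, and they have $d_i>h$. By Lemma \ref{lem:seam}(a,b), the segment determines $V_a,\ldots,V_{b+1}$. Let $n(A,I)$ be the number of segments of $A$ with span $I$.

\begin{lem}\label{lem:open}
Let $h$ be sufficiently large. Let $\mathcal A$ be a finite set of $k$-staircases with $F_1=F_k=\emptyset$, and let $\mathcal I$ be a family of disjoint subintervals of $\{0,\ldots,k\}$. Then
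\[
\sum_{A\in\mathcal A}x^{|A|}\prod_{I\in\mathcal I}n(A,I)\;\le\;\mu^{2k}\prod_{I\in\mathcal I}\left(Hh^{-|I|/10}\right).
\]
\end{lem}

\begin{proof}
The left side is the total weight of the staircases $A\in\mathcal A$ equipped with one segment for each span in $\mathcal I$. For each of these segments, with span $\{a,\ldots,b\}$, delete the vertices of $V_{a+1},\ldots,V_b$. Call the resulting staircase $B$. The gaps of the segments determine \emph{distinguished gaps} of $B$, which we still denote by $s_i$. Different segments affect different readings. When a gap of $A$ becomes a gap of $B$, its cover loses exactly its deleted members.

We first fix $B$ and its distinguished gaps, and bound the total weight of the equipped staircases that produce them. Each $V_i$ is a chain, so its letters occur in opposite orders in $R_{i-1}$ and $R_i$. They lie after $s_{i-1}$ and before $s_i$. To recover $A$ and its segments, it therefore suffices to know how many letters of each deleted set $V_i$ lay in each gap of $B$.

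\smallskip\noindent
\emph{The end readings.} In $B$, the cover of $s_b$ is $V_{b+1}$, by Lemma \ref{lem:seam}(b). At most $d_b\le h$ gaps of the $b$th reading of $B$ have their cover inside this set. By Lemma \ref{lem:seam}(c) and (\ref{eq:depth}), the letters of $V_b$ lay in these gaps, and there were at most $h$ of them. So there are at most $\binom{2h}{h}\le4^h$ possibilities for their places in $R_b$. The same bound holds for the letters of $V_{a+1}$ in $R_a$. The argument also shows that
\begin{equation}\label{eq:start}
v(s_a)\le h\quad\text{in }B .
\end{equation}

\smallskip\noindent
\emph{The interior readings.} Let $a<i<b$. By Lemma \ref{lem:seam}(b,c), the gap $s_i$ is free in $B$, and every letter deleted from $R_i$ lay in a free gap of $B$. Let $p_i$ and $q_i$ be the numbers of free gaps of this reading of $B$ that are weakly to the left and weakly to the right of $s_i$. Regard them as $p_i$ \emph{left slots} and $q_i$ \emph{right slots}, so that $s_i$ supplies one slot of each kind. Record the letters of $V_i$ as marks in the left slots, and those of $V_{i+1}$ as marks in the right slots. Let $X_i$ and $Y_i$ be the numbers of marks on the left and on the right.

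A free gap that held $e$ deleted letters comes from $e+1$ gaps of $A$. Hence $d_i=p_i+q_i-1+X_i+Y_i$. The marks therefore satisfy
\begin{equation}\label{eq:constraints}
p_i+X_i+q_i+Y_i>h\quad(a<i<b),\qquad\qquad Y_{i-1}=X_i\quad(a+2\le i\le b-1).
\end{equation}
Each deleted vertex gives at most two marks. If there are $\ell$ marks in all, then $x^{|A|}\le x^{|B|}y^{\ell}$.

Let $\nu$ be the total number of slots of all the segments. The sum of $y^{\ell}$ over all ways of filling the slots subject to (\ref{eq:constraints}) equals $(1-y)^{-\nu}$ times the probability of (\ref{eq:constraints}), where the numbers of marks in the slots are independent and each takes the value $n\ge0$ with probability $(1-y)y^n$.

For $a+2\le i\le b-1$, let $E_i$ be the event that
\[
Y_{i-1}=X_i\qquad\text{and}\qquad\max(q_{i-1},p_i)+X_i>h/2 .
\]
These events depend on disjoint sets of slots, so they are independent. If $\max(q_{i-1},p_i)\ge\sqrt h$, then one of the independent variables $Y_{i-1}$ and $X_i$ is a sum of at least $\sqrt h$ geometric variables. By the local central limit theorem, its largest atom is $O(h^{-1/4})$, and so is the probability of $E_i$. Otherwise $X_i$ has mean at most $\sqrt h$, while $E_i$ requires $X_i>h/2-\sqrt h$. Markov's inequality then bounds its probability by $O(h^{-1/2})$. The implied constants depend only on $\mu$. For large $h$, each event $E_i\cup E_{i+1}$ thus has probability at most $h^{-1/5}$.

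Conditions (\ref{eq:constraints}) imply $E_i\cup E_{i+1}$ whenever $a+2\le i\le b-2$. There are $|I|-3$ events $E_i$, and from them we can form at least $(|I|-4)/2$ disjoint consecutive pairs. So the conditions for the span $I$ have probability at most $h^{-(|I|-4)/10}\le h^{1-|I|/10}$. Different spans are independent. Including the end readings, the total weight that produces $B$ and its distinguished gaps is at most
\begin{equation}\label{eq:fibre}
x^{|B|}(1-y)^{-\nu}\prod_{I\in\mathcal I}\left(16^h\,h^{1-|I|/10}\right).
\end{equation}

\smallskip\noindent
\emph{Summing over $B$ and its distinguished gaps.} For each span and each $a<i\le b$, add a vertex $u_i$ to $F_i$ by inserting it at $s_{i-1}$ in $R_{i-1}$ and at $s_i$ in $R_i$. In an interior reading, put $u_i$ immediately before $u_{i+1}$. The vertex $u_i$ follows $L_i$ and precedes $U_i$ in both orders, so it forms a tree by itself. Next append a one-vertex tree $z_i$ to every forest $F_i$, $1\le i\le k$. Do this by appending $z_{i+1}z_i$ to each reading $R_i$, omitting the undefined letters $z_0$ and $z_{k+1}$.

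One-vertex trees cannot take part in (\ref{eq:forbidden}). The result is thus an anchored $k$-staircase $B^+$ with $|B^+|\le|B|+2k$, and the size of its first forest depends only on $\mathcal I$. Each interior reading has gained four free gaps, so $\nu\le\phi(B^+)$.

Given $B^+$, we can identify each $z_i$ as the last vertex of its forest. Once we know $u_{a+1}$, we find each later $u_{i+1}$ as the letter following $u_i$ in $R_i$. At most three letters were added to $R_a$. By (\ref{eq:start}), the gap $t$ just before $u_{a+1}$ therefore has $v(t)\le h+3$ in $B^+$. By Lemma \ref{lem:few}, each $B^+$ arises from at most $\kappa(h+3)^{|\mathcal I|}$ choices of $B$ and its distinguished gaps. The sum of (\ref{eq:fibre}) over all choices is consequently at most
\[
\mu^{2k}\prod_{I\in\mathcal I}\left(Hh^{-|I|/10}\right)\sum_{B^+}x^{|B^+|}(1-y)^{-\phi(B^+)} .
\]
The last sum is at most $1$ by Proposition \ref{prop:marked}.
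\end{proof}

\subsection{The Cost of Long Readings}

\begin{proof}[Proof of Proposition \ref{prop:wide}]
Take $h$ so large that Lemma \ref{lem:open} applies and $H\le h^{h^2/20}$. Let $A\in\mathcal A$, and let $R_j$ have length at least $M$. We claim that there is a span $I\ni j$ with
\begin{equation}\label{eq:manysegments}
n(A,I)\;\ge\;Hh^{-|I|/20}.
\end{equation}
By Lemma \ref{lem:few}, at least $M-\kappa(h)\ge h^4H$ gaps $s$ of $R_j$ have $v(s)>h$. They give distinct segments. If one of these segments has a span of size at least $h^2$, then (\ref{eq:manysegments}) holds for that span, since its right side is at most $1$. Otherwise the segments have at most $h^4$ different spans, and some span is shared by at least $H$ of them. This proves the claim.

Choose such a span for each reading of length at least $M$. Their union has at least $r$ elements. Pass to a minimal subfamily with the same union, and list its intervals from left to right. Those in odd places are pairwise disjoint, as are those in even places. We thus obtain a family $\mathcal I(A)$ of disjoint spans that satisfy (\ref{eq:manysegments}) and have total size at least $r/2$.

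For a fixed family $\mathcal I$ arising in this way, Lemma \ref{lem:open} and (\ref{eq:manysegments}) give
\[
\sum_{A\in\mathcal A:\ \mathcal I(A)=\mathcal I}x^{|A|}\;\le\;\mu^{2k}\prod_{I\in\mathcal I}h^{-|I|/20}\;\le\;\mu^{2k}h^{-r/40}.
\]
Each span has two distinct endpoints, so a family of disjoint spans is determined by its set of endpoints. Hence there are at most $2^{k+1}$ families, and summing over them completes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Let
\[
h=\left\lfloor\sqrt{\log w}\right\rfloor\qquad\text{and}\qquad K_0=\frac{m\log h}{480\,w\log(2\mu^2)} .
\]
If $w$ is large, then Proposition \ref{prop:wide} applies, $\log h\ge\frac13\log\log w$, and $M(h)\log h\le w$. The last inequality gives $K_0M\le m/2$.

By Corollary \ref{cor:layers}, at most $y^{-1}\mu^N(1-y)^{K_0}$ permutations in $S_N(1324)$ have $K(\sigma)>K_0$. This bound has the required form.

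Now suppose that $K(\sigma)\le K_0$ and that at least $m$ positions of $\sigma$ are $w$-narrow. The columns of length less than $M$ contain at most $K_0M\le m/2$ positions. By Lemma \ref{lem:column}, at least $m/(6w)$ columns have length at least $M$. So at least $m/(6w)$ readings of $A(\sigma)$ have length at least $M$. Apply Proposition \ref{prop:wide} with $k=K(\sigma)+2$ and $r=m/(6w)$, separately for each value of $K(\sigma)$. The number of these permutations is at most
\[
\mu^N\sum_{1\le K\le K_0}2(2\mu^2)^{K+2}\,h^{-m/(240w)}\;\le\;16\mu^{4}\,\mu^N\,h^{-m/(480w)} .
\]
This bound also has the required form.
\end{proof}

Theorem \ref{thm:cost} compares the number of narrow permutations with $\mu^N$. To compare it with $a_N$, we use the fact that a permutation can be cut cheaply at a narrow position.

\begin{lem}\label{lem:cut}
Let $w\ge3$ and $0=t_0<t_1<\cdots<t_{j+1}=N$. The number of $\sigma\in S_N(1324)$ for which $t_1,\ldots,t_j$ are $w$-narrow is at most
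\[
e^{jw}\prod_{i=0}^{j}a_{t_{i+1}-t_i}.
\]
\end{lem}

\begin{proof}
Consider a single cut at $t$. The permutation is determined by the patterns of its two parts and by the set of values in the first part. This set has $t$ elements. It contains every value above $\max_{i>t}\sigma_i$ and no value below $\min_{i\le t}\sigma_i$. So it is determined by the binary word that records which of the $W_t$ remaining values belong to it. There are at most $2^{w+1}\le e^w$ binary words of length at most $w$.

The description of width by increasing pairs shows that passing to the pattern of a prefix does not increase the width at any position of that prefix. The general case follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\psi(N)=\sqrt{N\log\log N}$ and $w=\delta\psi(N)$, where $\delta>0$ will be chosen below. Call $N$ \emph{bad} if (\ref{eq:main}) fails. For bad $N$, more than $a_Ne^{-\sqrt N}$ permutations in $S_N(1324)$ have at least $\epsilon N$ positions that are $w$-narrow. Note that $\sqrt N=o(\psi(N))$ and $\log\log w\sim\log\log N$. Theorem \ref{thm:cost} therefore gives
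\begin{equation}\label{eq:lower}
D(N)\;\ge\;\frac{c\,\epsilon}{2\delta}\,\psi(N)\qquad\text{for all large bad }N .
\end{equation}

\smallskip\noindent
(a) Let $N$ be large and bad. Each of the permutations just described has a narrow position in $[\epsilon N/3,(1-\epsilon/3)N]$. By Lemma \ref{lem:cut}, some $t$ in this range satisfies $a_Ne^{-\sqrt N}\le Ne^{w}a_ta_{N-t}$, and hence
\begin{equation}\label{eq:split}
D(N)\;\ge\;D(t)+D(N-t)-2\delta\psi(N).
\end{equation}
Since $\sqrt u+\sqrt{1-u}>1$ on $[\epsilon/3,1-\epsilon/3]$, there is an $\eta>0$, depending only on $\epsilon$, such that
\[
\psi(t)+\psi(N-t)\;\ge\;(1+\eta)\psi(N)
\]
for all large $N$ and all $t$ in this range. Choose $\delta=\min(\eta/2,\,c\epsilon/4)$, and put $E(N)=D(N)-\psi(N)$. For large bad $N$, inequalities (\ref{eq:lower}) and (\ref{eq:split}) give
\begin{equation}\label{eq:super}
E(N)>0\qquad\text{and}\qquad E(N)\ge E(t)+E(N-t).
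\end{equation}

Suppose that all large $N$ are bad. Choose $N_0$ such that, for each $N\ge N_0$, (\ref{eq:super}) holds for some $t$ in the range above. Let $\alpha>0$ be the minimum of $E(N)/N$ over $N_0\le N\le3N_0/\epsilon$. If $N>3N_0/\epsilon$, then both $t$ and $N-t$ lie in $[N_0,N)$. By induction, $E(N)\ge\alpha N$ for all $N\ge N_0$. This contradicts $D(N)=o(N)$, and proves (a).

\smallskip\noindent
(b) Suppose that $b_1N^{\theta}\le D(N)\le b_2N^{\theta}$ for all large $N$, where $b_1,b_2>0$. Since $\theta<1$, we can fix an integer $j$ with
\[
j\,b_1\left(\frac{\epsilon}{2j}\right)^{\theta}\ge2b_2 .
\]
Let $N$ be large and bad. From any $\epsilon N$ narrow positions we can select $j+1$ that are less than $N$ and have consecutive differences at least $\epsilon N/(2j)$. Apply Lemma \ref{lem:cut} and sum over the at most $N^{j+1}$ selections. Using $D\ge0$ for the two outer pieces, we obtain
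\[
D(N)\;\ge\;j\,b_1\left(\frac{\epsilon N}{2j}\right)^{\theta}-(j+1)(w+\log N)-\sqrt N\;\ge\;2D(N)-(j+2)\delta\psi(N).
\]
Thus $D(N)\le(j+2)\delta\psi(N)$. If $\delta^2<c\epsilon/(2j+4)$, this contradicts (\ref{eq:lower}). For such a $\delta$, no large $N$ is bad.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponents}]
Theorem \ref{thm:cost} with $m=N$ and $w=BN^{\xi}$ gives $D(N)\ge c_2N^{1-\xi}\log\log N$ for some $c_2>0$ and all large $N$. Lemma \ref{lem:cut}, applied at the middle position of a permutation of length $2N$, gives $a_{2N}/2\le e^{B(2N)^{\xi}}a_N^2$. Therefore
\[
D(N)\;\le\;\frac{D(2N)}{2}+\frac{B(2N)^{\xi}+1}{2}
\]
for all large $N$. We iterate this inequality and use $D(2^jN)/2^j\to0$ to get
\[
D(N)\;\le\;\sum_{j\ge1}2^{-j}\left(B(2^jN)^{\xi}+1\right)\;\le\;c_1N^{\xi}.
\]
The two bounds on $D(N)$ are compatible only if $\xi>1/2$.
\end{proof}

\end{document}
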